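\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ssc}{\sigma_{\mathrm{sc}}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\theenumi)}

\begin{document}

\title[Waves on a finite network with arbitrary branches]{Waves on a finite network with arbitrary branches: an explicit spectral representation including the singular spectrum}
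\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study Sturm--Liouville operators on a finite network with $n$ semi-infinite branches. The transmission conditions are arbitrary self-adjoint ones, and the only assumption at infinity is the limit point case. We construct a spectral representation by generalized eigenfunctions, with weights expressed through the Weyl functions of the edges. This extends the theorem of Ali Mehmeti, Haller-Dintelmann and R\'egnier on the Kirchhoff star with constant coefficients.

The main new point is the singular continuous spectrum. The generalized eigenfunctions which occur there are exactly those of minimal growth. They are also exactly those which are subordinate on an explicit set of branches and vanish on the other branches. This determines the spectral multiplicity for every finite network, with no genericity assumption on the coupling.
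\end{abstract}

\maketitle

\section{Introduction}

\noindent A wave of given frequency which meets a junction of homogeneous one-dimensional media propagates in some of them and is damped in the others. Ali Mehmeti, Haller-Dintelmann and R\'egnier \cite{AHR} call this the multiple tunnel effect, and they exhibit it in an explicit spectral representation for a star-shaped network. In inhomogeneous media there may also be waves with singular continuous spectrum. A representation valid for all media has to say which branches these waves occupy and how many of them are independent. We give such a representation for all finite networks.

The setting is as follows. A network $N$ consists of $n$ half-lines $N_1,\dots,N_n$ and finitely many bounded edges. On each edge we consider
\[
 \partial_t^2u+\tau u=0,\qquad \tau u=\frac1r\bigl(-(cu')'+au\bigr),
\]
where $c$, $a$, $r$ depend on the position. The edges are coupled by self-adjoint transmission conditions. The equation is solved by functions of the resulting self-adjoint operator $A$, so the task is to diagonalize $A$ by generalized eigenfunctions which obey the transmission conditions.

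In \cite[Theorems 5.3, 7.5 and 7.9]{AHR} this is done when there are no bounded edges, $r=1$, the coefficients $c$ and $a$ are constant on each branch, and the coupling is of Kirchhoff type. The spectrum is then purely absolutely continuous. We remove all these restrictions.

In Sections~\ref{s:data} and~\ref{s:res} we express the resolvent through the Weyl functions $m_1,\dots,m_n$ of the branches and the Dirichlet-to-Neumann matrix of the bounded edges. We also introduce explicit scalar Herglotz functions $\theta$ and $\theta_k$. In Section~\ref{s:stone}, Stone's formula attaches to almost every $\lambda$, with respect to the measure $\sigma$ of $\theta$, a space $\cF_\lambda$ of generalized eigenfunctions. Its dimension is the spectral multiplicity. On the absolutely continuous spectrum it is easily identified, and the weights are $q_k(\lambda)=\pi^{-1}\Im m_k(\lambda+i0)$. Up to this point the methods are classical.

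The main task is to identify $\cF_\lambda$ on the singular continuous spectrum. In Section~\ref{s:min} we show that the range of the density of a matrix Herglotz function $M$ can be read off from $(\Im M)^{-1}$. For a network this inverse is a sum of one term per branch and one term for the bounded edges. As a result, $\cF_\lambda$ consists exactly of the generalized eigenfunctions of minimal growth (Theorem~\ref{t:min}). In Section~\ref{s:sc} we deduce that
\begin{equation}\label{e:intro}
 \cF_\lambda=\left\{\begin{array}{c}\text{generalized eigenfunctions which are subordinate or zero}\\ \text{on $N_k$ for $k\in J(\lambda)$, and zero on the other branches}\end{array}\right\},
\end{equation}
where $J(\lambda)$ is the set of those $k$ for which $\Im\theta_k/\Im\theta$ has a positive limit at $\lambda$. We also show that the Plancherel norm on $\cF_\lambda$ is a limit of weighted sums over these branches (Theorem~\ref{t:sc}).

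Section~\ref{s:pla} contains the main result, Theorem~\ref{t:main}: the associated Fourier type transformation is unitary and diagonalizes $A$. The appendix compares our formulas with earlier ones.

We close with the related literature. Abstract expansions in generalized eigenfunctions on metric graphs are given in \cite{LSS}, and expansions with a matrix measure for differential systems in \cite{Wei}. For the free Laplacian on finite networks with infinite ends see \cite{AAN}. The absolutely continuous part of a finite rank coupling is well understood \cite{GT,BMN}, and we claim no novelty for its multiplicity. Matrix measures of finite rank perturbations are studied in \cite{LT}.

On the line the singular spectrum is simple, by a theorem of Kac \cite{Kac}; Gilbert \cite{Gil} proved this with the subordinacy theory of \cite{GP}. Simonov and Woracek computed the singular multiplicity for stars with Kirchhoff conditions \cite{SW1}, and later treated stars whose interface conditions satisfy a generic assumption \cite{SW2}. In \cite{SW1} they ask whether, for other couplings, the singular continuous multiplicity behaves like that of eigenvalues. They name Kirchhoff graphs of more complicated geometry as a challenging case. Formula \eqref{e:intro} answers this for finite networks, since an eigenspace is described by a linear system of the same form (Remark~\ref{r:pp}).

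For Jacobi operators on star-like graphs, Levi \cite{Lev} proved that the singular multiplicity is at most the dimension of the space of all subordinate solutions, and that this inequality can be strict. Levi and Malinovitch \cite{LM} obtained the sharp bound $n-1$ on the singular continuous spectrum. The inclusion ``$\subset$'' in \eqref{e:intro} is the continuous analogue of Levi's theorem. The opposite inclusion, the growth characterization and the formula for the norm are, to our knowledge, new. In the appendix we also turn Levi's inequality into an identity on the singular continuous spectrum in his discrete setting.

\section{Data and operator framework}\label{s:data}

\paragraph{\bf The network} The \emph{branches} $N_1,\dots,N_n$, $n\ge1$, are copies of $(0,\infty)$. There are $p\ge0$ bounded edges, whose union $N_0$ is the \emph{core}. A star has $p=0$, and then all terms referring to the core are to be omitted. We cut each bounded edge at its midpoint. This gives half-edges $N_{n+1},\dots,N_d$, $d=n+2p$, each parametrized by the distance from the end of the edge which it contains. We write $u_k$ for the restriction of $u$ to $N_k$. We call $u$ \emph{matched} if $u$ and $cu'$, computed on the uncut edges, are continuous at the midpoints.

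\medskip
\paragraph{\bf The coefficients} The functions $c>0$, $r>0$ and $a$ are real, and $1/c$, $r$, $a$ are integrable on bounded parts of $N$. On every branch $\tau$ is in the limit point case at infinity. Integrals over parts of $N$ are taken with respect to $r\,dx$. We put $H=L^2(N)$ and let $H_c$ be the subspace of functions with bounded support. Scalar products are linear in the first argument.

\medskip
\paragraph{\bf Transmission conditions} The Cauchy data of $u$ are $\gamma u=(\alpha,\beta)\in\C^d\times\C^d$, where
\[
 \gamma_ku=(\alpha_k,\beta_k)=\bigl(u_k(0),(c u_k')(0)\bigr),\qquad k=1,\dots,d.
\]
The last $2p$ components of $\alpha$ and $\beta$ are denoted by $\alpha^0$ and $\beta^0$. We fix commuting Hermitian $d\times d$ matrices $P,Q$ with $P^2+Q^2=I$ and impose
\begin{equation}\tag{$T$}
 Q\alpha=P\beta,\qquad\text{equivalently}\qquad(\alpha,\beta)=(Pv,Qv)\ \text{ for some }v\in\C^d.
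\end{equation}
Every self-adjoint transmission condition has this form. Indeed it can be written as $(\mathsf U-I)\alpha+i(\mathsf U+I)\beta=0$ with a unitary $\mathsf U=e^{2i\Theta}$ (see \cite{BK}), and we take $P=\cos\Theta$, $Q=-\sin\Theta$. The geometry of the network is encoded in $(T)$. For the Kirchhoff star, $P$ is the orthogonal projection onto $\C(1,\dots,1)$ and $Q=I-P$.

\medskip
\paragraph{\bf The operator} We set $Au=\tau u$. The domain consists of all $u\in H$ such that $u$ and $cu'$ are locally absolutely continuous on each closed uncut edge, $\tau u\in H$, and $(T)$ holds. It is standard that $A$ is self-adjoint, cf.\ \cite{Wei,BK}. Its resolution of the identity is denoted by $E$.

\medskip
\paragraph{\bf Weyl functions} Let $C_k(z),S_k(z)$ be the solutions of $\tau u=zu$ on $N_k$ with Cauchy data $(1,0)$ and $(0,1)$. They are entire in $z$. For $k\le n$ and $z\notin\R$, the Weyl function $m_k(z)$ is defined by $C_k(z)+m_k(z)S_k(z)\in L^2(N_k)$.

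Let $\Pi$ be the discrete set of Dirichlet eigenvalues of the bounded edges. For $z\notin\Pi$, a solution on the half-edges is matched if and only if $\beta^0=K(z)\alpha^0$, where $K$ is the Dirichlet-to-Neumann matrix. Put
\[
 M_0(z)=\diag\bigl(m_1(z),\dots,m_n(z)\bigr)\oplus K(z).
\]
Thus for $z\notin\R$ a solution is matched and lies in $H$ exactly when $\beta=M_0(z)\alpha$. For such a solution Green's formula gives
\begin{equation}\label{e:green}
 \Im z\int_{N_k}|u|^2=\Im m_k(z)\,|\alpha_k|^2\quad(1\le k\le n),\qquad
 \Im z\int_{N_0}|u|^2=\langle\Im K(z)\alpha^0,\alpha^0\rangle .
\end{equation}
We have $M_0(\bar z)=M_0(z)^*$, and $\Im M_0(z)>0$ for $\Im z>0$. At a real $\lambda\notin\Pi$ the function $K$ is holomorphic, and $K'(\lambda)>0$ by \eqref{e:green}. Hence
\begin{equation}\label{e:K}
 \Re K(\lambda+i\eps)=K(\lambda)+O(\eps^2),\qquad \Im K(\lambda+i\eps)\asymp\eps I .
\end{equation}
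Here and below, the constants in $O$, $\lesssim$ and $\asymp$ may depend on $\lambda$, and $\eps>0$ is small.

\section{Generalized eigenfunctions and the resolvent}\label{s:res}

\begin{defi}
A \emph{generalized eigenfunction} at $\lambda\in\R$ is a matched solution of $\tau u=\lambda u$ which satisfies $(T)$. These form a space $\cE_\lambda$ of dimension at least $n$.

For $z\in\C$ and $v\in\C^d$, let $\Phi_zv$ be the solution of $\tau u=zu$ on $N_1,\dots,N_d$ with Cauchy data $(Pv,Qv)$. It need not be matched. For $f\in H_c$ we define the entire function $\hat f:\C\to\C^d$ by
\[
 \langle\hat f(z),v\rangle=\int_Nf\,\overline{\Phi_{\bar z}v},\qquad v\in\C^d.
\]
\end{defi}

Note that $|\gamma\Phi_zv|=|v|$. We write $\Gamma_kv=((Pv)_k,(Qv)_k)=\gamma_k\Phi_zv$.

\begin{lem}\label{l:M}
For $z\notin\R$ the matrix $D(z)=Q-M_0(z)P$ is invertible. The function
\[
 M(z)=D(z)^{-1}\bigl(P+M_0(z)Q\bigr)
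\]
satisfies $M(\bar z)=M(z)^*$ and
\begin{equation}\label{e:ImM}
 D^{-1}=Q+MP,\qquad \Im M=D^{-1}(\Im M_0)(D^{-1})^* .
\end{equation}
For $y\in\C^d$, the solution $\Psi_zy$ of $\tau u=zu$ with Cauchy data $\bigl((Q+PM(z))y,(-P+QM(z))y\bigr)$ is matched, lies in $H$, and
\begin{equation}\label{e:Psi}
 \Im z\,\|\Psi_zy\|^2=\langle\Im M(z)y,y\rangle .
\end{equation}
\end{lem}

\begin{proof}
If $Dv=0$, then $\langle(\Im M_0)Pv,Pv\rangle=\Im\langle Qv,Pv\rangle=0$. So $Pv=0$, hence $Qv=0$ and $v=0$. Next, $D(Q+MP)=DQ+(P+M_0Q)P=I$.

For any matrices $X,Z$ we have $(P+XQ)(Q-PZ)-(Q-XP)(P+QZ)=X-Z$. Consequently
\[
 M(z)-M(\zeta)^*=D(z)^{-1}\bigl(M_0(z)-M_0(\zeta)^*\bigr)(D(\zeta)^{-1})^* .
\]
The choices $\zeta=\bar z$ and $\zeta=z$ give the symmetry and \eqref{e:ImM}.

Finally, $DM=P+M_0Q$ says that $-P+QM=M_0(Q+PM)$. So $\Psi_zy$ is matched and lies in $H$. Its first datum is $\alpha=(D(\bar z)^{-1})^*y$, so \eqref{e:Psi} follows from \eqref{e:green} and from \eqref{e:ImM} at $\bar z$.
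\end{proof}

\begin{defi}\label{d:theta}
We define the scalar Herglotz functions
\[
 \theta=\tr M,\qquad \theta_k=\tr(\Gamma_kM\Gamma_k^*)=(PMP+QMQ)_{kk},
\]
so that $\theta=\theta_1+\dots+\theta_d$. We abbreviate $Y=\Im M$ and $\eta=\Im\theta=\tr Y$.
\end{defi}

\begin{rem}\label{r:theta}
The determinant $\Delta=\det D$ is an affine function of each of the variables $m_1,\dots,m_n$, and
\begin{equation}\label{e:thetak}
 \theta_k=m_k-(1+m_k^2)\,\frac{\partial\Delta/\partial m_k}{\Delta},\qquad k=1,\dots,n .
\end{equation}
Indeed, $D^{-1}=Q+MP$ and $D^{-1}M_0=MQ-P$ give $PMP+QMQ=PD^{-1}+QD^{-1}M_0$. Moreover $QD^{-1}=I+M_0PD^{-1}$ and $(PD^{-1})_{kk}=-\Delta^{-1}\partial\Delta/\partial m_k$. For the Kirchhoff star, \eqref{e:thetak} reads $\theta_k=m_k-(1+m_k^2)/(m_1+\dots+m_n)$.
\end{rem}

\begin{prop}\label{p:res}
For $f,g\in H_c$ the function
\[
 z\mapsto\bigl((A-z)^{-1}f,g\bigr)_H-\langle M(z)\hat f(z),\hat g(\bar z)\rangle
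\]
extends to an entire function.
\end{prop}

\begin{proof}
Put $\kappa^C_k=\int_{N_k}C_k(z)f$ and $\kappa^S_k=\int_{N_k}S_k(z)f$. Then $\hat f=P\kappa^C+Q\kappa^S$. Let $\check f=Q\kappa^C-P\kappa^S$, so that $\kappa^C=P\hat f+Q\check f$ and $\kappa^S=Q\hat f-P\check f$. The function
\begin{equation}\label{e:voc}
 u^f_k(x)=\int_0^x\bigl(C_k(z,x)S_k(z,x')-S_k(z,x)C_k(z,x')\bigr)f_k(x')\,r(x')\,dx'
\end{equation}
solves $(\tau-z)u=f$ on $N_k$ with zero Cauchy data, and it is entire in $z$. On a branch it equals $\kappa_k^SC_k-\kappa_k^CS_k$ beyond the support of $f$. On a half-edge these two functions have the same value and the same quasi-derivative at the midpoint.

Hence $u^f+\Phi_zv$ belongs to $\dom A$ if and only if $Qv-\kappa^C=M_0(Pv+\kappa^S)$. This means
\[
 Dv=\kappa^C+M_0\kappa^S=(P+M_0Q)\hat f+D\check f .
\]
Therefore $(A-z)^{-1}f=u^f+\Phi_z\check f(z)+\Phi_zM(z)\hat f(z)$. It remains to integrate against $\bar g$.
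\end{proof}

\section{Application of Stone's formula and boundary values}\label{s:stone}

\noindent A matrix Herglotz function $G$ has a representation
\begin{equation}\label{e:herg}
 G(z)=G_0+G_1z+\int_\R\Bigl(\frac1{s-z}-\frac s{1+s^2}\Bigr)\,d\Omega_G(s)
\end{equation}
with $G_0=G_0^*$, $G_1\ge0$ and a nonnegative matrix measure $\Omega_G$. We use the following known facts, for which see \cite{GT}, \cite{JaL} and \cite[Section~2]{SW1}. The second limit in iii) is Poltoratskii's theorem \cite{Pol}.

\begin{theo}\label{t:herg}
Let $G$ be as above, and let $\phi$ be a scalar Herglotz function with measure $\mu$ such that $\Omega_G\ll\mu$. Let $z=\lambda+i\eps$ and $\eps\to0^+$.
\begin{enumerate}
\item For Lebesgue-a.e.\ $\lambda$ the limit $G(\lambda+i0)$ exists and is finite. The absolutely continuous part of $\Omega_G$ is $\pi^{-1}\Im G(\lambda+i0)\,d\lambda$.
\item For $\mu$-a.e.\ $\lambda$ we have $\liminf\Im\phi(z)>0$ and $\Im G(z)/\Im\phi(z)\to(d\Omega_G/d\mu)(\lambda)$.
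\item For a.e.\ $\lambda$ with respect to the singular part of $\mu$, we have $\Im\phi(z)\to\infty$ and $G(z)/\phi(z)\to(d\Omega_G/d\mu)(\lambda)$.
\end{enumerate}
\end{theo}

These statements are often given for finite measures. They are local, because the part of a measure away from $\lambda$ contributes a function which is holomorphic near $\lambda$ and Hermitian on the real axis.

Let $\Omega$ be the measure of $M$. Then $\sigma=\tr\Omega$ is the measure of $\theta$, and we denote its singular continuous part by $\ssc$. We fix a Borel version $W\ge0$ of $d\Omega/d\sigma$ with $\tr W=1$. The space $L^2(\Omega)$ carries the scalar product $\int\langle WG,\tilde G\rangle\,d\sigma$.

\begin{prop}\label{p:U}
The map $f\mapsto\hat f$ extends to a unitary operator $U:H\to L^2(\Omega)$, and $UE(\Sigma)=\mathbf 1_\Sigma U$ for all Borel sets $\Sigma$. Moreover $(U\Psi_zy)(s)=y/(s-z)$.
\end{prop}

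\begin{proof}
Let $\varphi,\psi$ be entire with values in $\C^d$, and let $\Sigma$ be a bounded open interval. By \eqref{e:herg},
\begin{equation}\label{e:jump}
 \langle M(z)\varphi(z),\psi(\bar z)\rangle-\int_\Sigma\frac{\langle W(s)\varphi(s),\psi(s)\rangle}{s-z}\,d\sigma(s)
\end{equation}
extends holomorphically across $\Sigma$. So Proposition~\ref{p:res} and Stone's formula give
\begin{equation}\label{e:E}
 (E(\Sigma)f,g)_H=\int_\Sigma\langle W\hat f,\hat g\rangle\,d\sigma,\qquad f,g\in H_c,
\end{equation}
first for intervals and then for all Borel sets. Hence $U$ is an isometry with $U^*\mathbf 1_\Sigma U=E(\Sigma)$. Expanding the square now shows $\|\mathbf 1_\Sigma Uf-UE(\Sigma)f\|^2=0$.

Let $B\subset N$ be a bounded set containing an initial segment of each of $N_1,\dots,N_d$, and let $(g_j)$ be dense in $L^2(B)$. If $v\neq0$, then $\Phi_sv$ is not zero on $B$. Therefore the vectors $\hat g_j(s)$ span $\C^d$ for every $s$. If $G$ is orthogonal to the range of $U$, it is orthogonal to all $\mathbf 1_\Sigma\hat g_j$. Then $\langle WG,\hat g_j\rangle=0$ a.e.\ for all $j$, so $WG=0$ a.e. Thus $U$ is onto.

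The function $\Psi_zy-\Psi_\zeta y$ lies in $\dom A$, and $A-\zeta$ maps it to $(z-\zeta)\Psi_zy$. It follows that $G(s)=(s-z)(U\Psi_zy)(s)$ does not depend on $z$. So
\[
 (\Psi_zy,g_j)_H=\int\frac{\langle WG,\hat g_j\rangle}{s-z}\,d\sigma(s).
\]
By the definition of $\Psi_z$, the left-hand side differs from $\langle M(z)y,\hat g_j(\bar z)\rangle$ by an entire function. Now \eqref{e:jump} and Stieltjes inversion give $\langle W(G-y),\hat g_j\rangle=0$ a.e.\ for all $j$. Hence $G$ and $y$ agree as elements of $L^2(\Omega)$ on bounded sets.
\end{proof}

\begin{defi}\label{d:F}
The \emph{fibre} at $\lambda$ is $\cF_\lambda=\Phi_\lambda(\ran W(\lambda))$, with the Hilbert norm
\[
 \|\Phi_\lambda W(\lambda)y\|_\lambda^2=\langle W(\lambda)y,y\rangle .
\]
By Proposition~\ref{p:U}, $\nu(\lambda)=\dim\cF_\lambda$ is the spectral multiplicity function of $A$.
\end{defi}

The atoms of $\sigma$ are the eigenvalues of $A$. At an atom, \eqref{e:E} gives $E(\{\lambda\})f=\sigma(\{\lambda\})\Phi_\lambda W(\lambda)\hat f(\lambda)$. So there $\cF_\lambda$ is the eigenspace $\cE_\lambda\cap H$.

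\begin{prop}\label{p:ac}
For Lebesgue-a.e.\ $\lambda$ and $k=1,\dots,n$ there is a unique $F^k_\lambda\in\cE_\lambda$ whose Cauchy data satisfy
\begin{equation}\label{e:Fk}
 \beta_j-\overline{m_j(\lambda+i0)}\,\alpha_j=\delta_{jk},\qquad j=1,\dots,n .
\end{equation}
It is $F_\lambda^k=\Phi_\lambda v_k$ with $v_k=D(\lambda-i0)^{-1}e_k$. The absolutely continuous part of $\Omega$ is
\[
 \sum_{k=1}^nq_k(\lambda)\,v_kv_k^*\,d\lambda,\qquad q_k(\lambda):=\frac1\pi\Im m_k(\lambda+i0).
\]
\end{prop}

\begin{proof}
For a.e.\ $\lambda\notin\Pi$, both $M_0$ and $M$ have finite boundary values. The identity $D(Q+MP)=I$ passes to the limit, so $D(\lambda-i0)$ is invertible. The first $n$ rows of $D(\lambda-i0)v=e_k$ are \eqref{e:Fk}, and the other rows say that $\Phi_\lambda v$ is matched. By \eqref{e:ImM} at $\bar z$,
\[
 Y(z)=D(\bar z)^{-1}\,\Im M_0(z)\,(D(\bar z)^{-1})^* .
\]
Since $\Im K(\lambda)=0$, the last assertion follows from Theorem~\ref{t:herg}~i).
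\end{proof}

\section{Eigenfunctions of minimal growth}\label{s:min}

\noindent The matrices $Y/\eta$ converge to $W$, but rank is not continuous, so this alone does not identify the fibre. We consider instead the inverse form
\[
 h(z)[v]=\langle Y(z)^{-1}v,v\rangle,\qquad \Im z>0 .
\]
The next lemma holds for every matrix Herglotz function with $Y>0$. The device of integrating against the spectral measure and applying Fatou's lemma is familiar from the work of Last and Simon \cite{LS}.

\begin{lem}\label{l:key}
For $\sigma$-a.e.\ $\lambda$ the following statements hold, with $z=\lambda+i\eps$.
\begin{enumerate}
\item There is a sequence $\eps_j\to0$, independent of $v$, along which $\eta(z)\,h(z)[v]$ is bounded for every $v\in\ran W(\lambda)$.
\item If $v\notin\ran W(\lambda)$, then $\eta(z)\,h(z)[v]\to\infty$ as $\eps\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
For ii), choose $y\in\ker W(\lambda)$ with $\langle v,y\rangle=1$. By the Cauchy--Schwarz inequality, $1\le h(z)[v]\,\langle Y(z)y,y\rangle$. By Theorem~\ref{t:herg}~ii), $\langle Y(z)y,y\rangle/\eta(z)\to0$.

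For i), let $0<\eps\le1$ and put
\[
 T_\eps(\lambda)=\eta(\lambda+i\eps)\,\tr\bigl(Y(\lambda+i\eps)^{-1}W(\lambda)\bigr).
\]
Estimating the Poisson kernel in \eqref{e:herg} gives, for $|x-\lambda|\le\eps$,
\[
 \tfrac13Y(x+i\eps)\le Y(\lambda+i\eps)\le3Y(x+i\eps),\qquad \Omega([x-\eps,x])\le2\eps\,Y(x+i\eps).
\]
By the first pair of inequalities,
\[
 T_\eps(\lambda)\le\frac9\eps\int_\lambda^{\lambda+\eps}\eta(x+i\eps)\,\tr\bigl(Y(x+i\eps)^{-1}W(\lambda)\bigr)\,dx .
\]
We integrate in $\lambda$ and use Fubini's theorem and the last inequality:
\begin{align*}
 \int_{[-R,R]}T_\eps\,d\sigma
 &\le\frac9\eps\int_{-R}^{R+1}\eta(x+i\eps)\,\tr\bigl(Y(x+i\eps)^{-1}\Omega([x-\eps,x])\bigr)\,dx\\
 &\le18\,d\int_{-R}^{R+1}\eta(x+i\eps)\,dx .
\end{align*}
By \eqref{e:herg}, the right-hand side is bounded uniformly in $\eps$. Fatou's lemma shows that $\liminf_{j}T_{1/j}(\lambda)<\infty$ for $\sigma$-a.e.\ $\lambda$. Finally, if $v\in\ran W(\lambda)$, then $vv^*$ is bounded above by a multiple of $W(\lambda)$. So $\eta\,h[v]=\eta\tr(Y^{-1}vv^*)\lesssim T_\eps(\lambda)$.
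\end{proof}

The form $h$ is useful because it splits over the parts of the network.

\begin{lem}\label{l:split}
Let $\Im z>0$ and $(\alpha,\beta)=(Pv,Qv)$. Then $h(z)[v]=\sum_{k=0}^nh_k(z)[v]$, where
\begin{align*}
 h_k(z)[v]&=\frac{|\beta_k-(\Re m_k)\alpha_k|^2}{\Im m_k}+(\Im m_k)|\alpha_k|^2,\qquad 1\le k\le n,\\
 h_0(z)[v]&=\bigl|(\Im K)^{-1/2}(\beta^0-(\Re K)\alpha^0)\bigr|^2+\langle(\Im K)\alpha^0,\alpha^0\rangle .
\end{align*}
For real $\lambda\notin\Pi$ we have, uniformly in $v$,
\begin{equation}\label{e:h0}
 h_0(\lambda+i\eps)[v]\asymp\eps^{-1}|\beta^0-K(\lambda)\alpha^0|^2+\eps|\alpha^0|^2 .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{e:ImM}, $h[v]=\langle(\Im M_0)^{-1}Dv,Dv\rangle$. Write $Dv=b-i(\Im M_0)\alpha$ with $b=\beta-(\Re M_0)\alpha$. The mixed term in the expansion is
\[
 -2\Im\langle b,\alpha\rangle=-2\Im\langle Qv,Pv\rangle=0 .
\]
The other two terms split because $M_0$ is block diagonal. Estimate \eqref{e:h0} follows from \eqref{e:K}.
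\end{proof}

For $1\le k\le n$ we also regard $h_k$ as the real symmetric $2\times2$ matrix of this form in the variables $(\alpha_k,\beta_k)$. Then
\begin{equation}\label{e:hk}
 \det h_k=1,\qquad\tr h_k=\frac{1+|m_k|^2}{\Im m_k}\ge2,\qquad
 h_k^{-1}=\frac1{\Im m_k}\begin{pmatrix}1&\Re m_k\\ \Re m_k&|m_k|^2\end{pmatrix}.
\end{equation}

Next we translate $h_k$ into growth of solutions. Let $\mathcal G_L$ be the Gram matrix of $C_k(\lambda),S_k(\lambda)$ in $L^2((0,L),r\,dx)$. Its determinant increases continuously and strictly from $0$. It tends to infinity, because in the limit point case not all solutions are square integrable. So we can define $L_k=L_k(\lambda,\eps)$ by
\[
 \det\mathcal G_{L_k}=\eps^{-2},
\]
and $L_k\to\infty$ as $\eps\to0$. The following lemma is a form of the Jitomirskaya--Last inequality \cite{JiL}, with the length scale of Killip, Kiselev and Last \cite{KKL}; see also \cite{DT}. We include the short proof.

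\begin{lem}\label{l:JL}
For $1\le k\le n$, $\lambda\in\R$ and $\eps>0$ we have
\[
 \tfrac14h_k(\lambda+i\eps)\le\eps\,\mathcal G_{L_k}\le4h_k(\lambda+i\eps).
\]
\end{lem}

\begin{proof}
Let $z=\lambda+i\eps$, $\psi=C_k(z)+m_k(z)S_k(z)$ and $\varphi=C_k(\lambda)+m_k(z)S_k(\lambda)$. Then $\psi=\varphi+i\eps\mathcal V\psi$, where $\mathcal V$ is the Volterra operator \eqref{e:voc} at $\lambda$. On $L^2((0,L_k),r\,dx)$ the square of its Hilbert--Schmidt norm is $\det\mathcal G_{L_k}=\eps^{-2}$. So $\|\varphi\|\le2\|\psi\|$ in this space, and \eqref{e:green} gives $\eps\|\varphi\|^2\le4\Im m_k$.

By \eqref{e:hk}, this says $\tr(\eps\mathcal G_{L_k}h_k^{-1})\le4$. The matrix $\eps\mathcal G_{L_k}h_k^{-1}$ has positive eigenvalues and determinant $1$. Hence both eigenvalues lie in $[1/4,4]$.
\end{proof}

\begin{defi}\label{d:min}
For $u\in\cE_\lambda$ put
\[
 \|u\|_{\lambda,\eps}^2=\int_{N_0}|u|^2+\sum_{k=1}^n\int_{(0,L_k(\lambda,\eps))}|u_k|^2 ,
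\]
and let $\delta(\lambda,\eps)$ be the minimum of $\|u\|_{\lambda,\eps}$ over all $u\in\cE_\lambda$ with $|\gamma u|=1$. We say that $u\in\cE_\lambda$ has \emph{minimal growth} if
\[
 \liminf_{\eps\to0}\frac{\|u\|_{\lambda,\eps}}{\delta(\lambda,\eps)}<\infty .
\]
\end{defi}

This notion involves only solutions of the differential equation at the real energy $\lambda$.

\begin{theo}\label{t:min}
For $\sigma$-a.e.\ $\lambda$, the fibre $\cF_\lambda$ is the set of all generalized eigenfunctions of minimal growth. In particular this set is a vector space, and its dimension is the spectral multiplicity of $A$ at $\lambda$.
\end{theo}

\begin{proof}
If $\lambda$ is an eigenvalue, then $\delta(\lambda,\eps)\asymp1$. Minimal growth then means $u\in H$, and the assertion holds. Since $\Pi$ is countable, we may now assume $\lambda\notin\Pi$. We may also assume that Lemma~\ref{l:key} holds at $\lambda$ and that $\liminf\eta(\lambda+i\eps)>0$. All functions of $z$ are evaluated at $\lambda+i\eps$.

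Let $X=\{v:\Phi_\lambda v\in\cE_\lambda\}$. It is the kernel of the linear map $v\mapsto\beta^0-K(\lambda)\alpha^0$. So \eqref{e:h0} gives
\begin{equation}\label{e:dist}
 \operatorname{dist}(v,X)^2\lesssim\eps\,h[v],\qquad v\in\C^d .
\end{equation}
Together with Lemma~\ref{l:key}~i), this shows $\ran W(\lambda)\subset X$, that is, $\cF_\lambda\subset\cE_\lambda$. For $v\in X$ we have $\int_{N_0}|\Phi_\lambda v|^2\asymp|\alpha^0|^2$, because $\lambda\notin\Pi$. Lemmas~\ref{l:split} and~\ref{l:JL} therefore give
\begin{equation}\label{e:hnorm}
 h[v]\asymp\eps\,\|\Phi_\lambda v\|_{\lambda,\eps}^2\qquad\text{uniformly in }v\in X .
\end{equation}

We claim that $\eps\,\delta(\lambda,\eps)^2\asymp1/\eta$. The lower bound follows from $h[v]\ge|v|^2/\eta$. For the upper bound, take a unit vector $v$ with $h[v]=1/\|Y\|\le d/\eta$. By \eqref{e:dist}, $v=v_1+v_2$ with $v_1\in X$ and $|v_2|^2\lesssim\eps/\eta$. In particular $|v_1|\to1$. By \eqref{e:herg}, $Y(\lambda+i\eps)\ge\eps\,Y(\lambda+i)$ for $\eps\le1$. So $h[v_2]\lesssim|v_2|^2/\eps\lesssim1/\eta$, and hence $h[v_1]\lesssim1/\eta$. This proves the claim.

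Thus $\|\Phi_\lambda v\|^2_{\lambda,\eps}/\delta(\lambda,\eps)^2\asymp\eta\,h[v]$ for $v\in X$, and Lemma~\ref{l:key} completes the proof.
\end{proof}

\section{Diagonal form of the singular continuous part}\label{s:sc}

\noindent A nonzero solution $u$ of $\tau u=\lambda u$ on a branch $N_k$ is \emph{subordinate} if $\int_{(0,L)}|u|^2=o(\tr\mathcal G_L)$ as $L\to\infty$. This is equivalent to the usual definition \cite{GP}. By Lemma~\ref{l:JL} it means that
\begin{equation}\label{e:sub}
 \frac{h_k[(\alpha_k,\beta_k)]}{\tr h_k}
 =\frac{|\beta_k-m_k\alpha_k|^2+|\beta_k-\overline{m_k}\alpha_k|^2}{2(1+|m_k|^2)}\longrightarrow0
\end{equation}
at $z=\lambda+i\eps$ as $\eps\to0$. In turn, \eqref{e:sub} means that $m_k(\lambda+i0)$ exists in $\R\cup\{\infty\}$ and equals $\beta_k/\alpha_k$. This is the theorem of Gilbert and Pearson. In particular a subordinate solution is unique up to a factor.

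\begin{defi}\label{d:J}
For $J\subset\{1,\dots,n\}$, let $\cS_\lambda(J)$ be the space of all $u\in\cE_\lambda$ such that $u_k$ is subordinate or zero for $k\in J$, and $u_k=0$ for $k\in\{1,\dots,n\}\setminus J$. Further, put
\[
 J(\lambda)=\Bigl\{k\le n:\ \lim_{\eps\to0}\frac{\Im\theta_k(\lambda+i\eps)}{\Im\theta(\lambda+i\eps)}>0\Bigr\},\qquad
 \omega_k=\frac{|\theta|^2}{\Im\theta}\cdot\frac{\Im m_k}{1+|m_k|^2}.
\]
\end{defi}

The space $\cS_\lambda(J)$ is given by a finite linear system. Its coefficients are the entries of $P$, $Q$, $K(\lambda)$ and the boundary values $m_k(\lambda+i0)$.

\begin{theo}\label{t:sc}
For $\ssc$-a.e.\ $\lambda$ the following statements hold.
\begin{enumerate}
\item $\cF_\lambda=\cS_\lambda(J(\lambda))$. In particular $\nu(\lambda)=\dim\cS_\lambda(J(\lambda))$.
\item For every $u\in\cF_\lambda$,
\begin{equation}\label{e:norm}
 \|u\|_\lambda^2=\lim_{\eps\to0}\sum_{k\in J(\lambda)}\omega_k(\lambda+i\eps)\bigl(|u_k(0)|^2+|(cu_k')(0)|^2\bigr).
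\end{equation}
\end{enumerate}
\end{theo}

\begin{proof}
We discard a $\ssc$-null set, so that $\lambda$ is neither an atom of $\sigma$ nor in $\Pi$, Lemma~\ref{l:key} holds, and at $z=\lambda+i\eps$
\[
 \eta\to\infty,\qquad Y/\eta\to W,\qquad M/\theta\to W,\qquad W:=W(\lambda).
\]
The limit in the definition of $J=J(\lambda)$ is $\tr(\Gamma_kW\Gamma_k^*)$. Hence
\begin{equation}\label{e:J}
 k\in J\iff\Gamma_kW\neq0\qquad(1\le k\le n).
\end{equation}

\smallskip
i) Let $v=Wy$. By \eqref{e:dist} and Lemma~\ref{l:key}~i), $\Phi_\lambda v\in\cE_\lambda$. The vectors $v_\eps=Yy/\eta$ tend to $v$, and $h[v_\eps]=\langle Yy,y\rangle/\eta^2\to0$. For $1\le k\le n$, the matrix $h_k/\tr h_k$ has norm at most $1$ and $\tr h_k\ge2$. Therefore
\[
 \bigl(h_k[v]/\tr h_k\bigr)^{1/2}\le h[v_\eps]^{1/2}+|v-v_\eps|\longrightarrow0 .
\]
By \eqref{e:sub}, $\Phi_\lambda v$ is subordinate or zero on every branch. By \eqref{e:J} it vanishes on the branches outside $J$. So $\cF_\lambda\subset\cS_\lambda(J)$.

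Conversely, let $\Phi_\lambda v\in\cS_\lambda(J)$ and $k\in J$. By \eqref{e:J} and the inclusion just proved, some element of $\cF_\lambda$ is subordinate on $N_k$. Subordinate solutions are unique up to a factor, so there is $v^{(k)}\in\ran W$ with $\Gamma_kv^{(k)}=\Gamma_kv$. Now $h_k[v]$ depends only on $\Gamma_kv$, and it vanishes for the branches outside $J$. By Lemma~\ref{l:split},
\[
 \eta\,h[v]=\eta\,h_0[v]+\sum_{k\in J}\eta\,h_k[v^{(k)}]\le\eta\,h_0[v]+\sum_{k\in J}\eta\,h[v^{(k)}].
\]
Since $\Phi_\lambda v$ is matched, \eqref{e:h0} gives $\eta\,h_0[v]\lesssim\eps\eta$, which is bounded by \eqref{e:herg}. The other terms are all bounded along the one sequence of Lemma~\ref{l:key}~i). So $v\in\ran W$ by Lemma~\ref{l:key}~ii).

\smallskip
ii) Let $u=\Phi_\lambda Wy$, and put
\[
 I_k=\frac\eps\eta\int_{N_k}|\Psi_zy|^2,\qquad k=0,\dots,n .
\]
By \eqref{e:Psi}, $I_0+\dots+I_n\to\langle Wy,y\rangle=\|u\|_\lambda^2$. We examine the terms separately.

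First let $k\in J$. Since $|\theta|\to\infty$, we have $\gamma_k\Psi_zy=\Gamma_kMy+O(1)=\theta\,(\gamma_ku+o(1))$. These data have the form $\alpha_k(1,m_k)$, so \eqref{e:green} gives
\[
 I_k=\omega_k\,|\gamma_ku+o(1)|^2 .
\]
If we apply this to a vector $y$ with $\Gamma_kWy\ne0$, we see that $\omega_k$ is bounded. Hence $I_k=\omega_k|\gamma_ku|^2+o(1)$ for every $y$.

Next, \eqref{e:green} and \eqref{e:K} give $I_0\lesssim\eps|\theta|^2/\eta$. For $\varrho>0$, we split the integral \eqref{e:herg} for $\theta$ at $|s-\lambda|=\varrho$ and apply the Cauchy--Schwarz inequality to the inner part:
\[
 \eps|\theta|^2\le2\,\sigma\bigl((\lambda-\varrho,\lambda+\varrho)\bigr)\,\eta+O_\varrho(\eps).
\]
As $\lambda$ is not an atom and $\varrho$ is arbitrary, $I_0\to0$.

Finally let $1\le k\le n$ with $k\notin J$. Then $\lambda$ lies in $B_k=\{s:\Gamma_kW(s)=0\}$. If $f\in H_c$ is supported in $N_k$, then $\hat f(s)\in\ran\Gamma_k^*\subset\ker W(s)$ for $s\in B_k$. So $E(B_k)f=0$ by \eqref{e:E}. By density, $E(B_k)\mathbf 1_{N_k}=0$, and taking adjoints gives $\mathbf 1_{N_k}=\mathbf 1_{N_k}E(\R\setminus B_k)$. Proposition~\ref{p:U} now yields
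\[
 I_k\le\frac\eps\eta\,\|E(\R\setminus B_k)\Psi_zy\|^2\le\frac{|y|^2}\eta\int_{\R\setminus B_k}\frac{\eps\,d\sigma(s)}{|s-z|^2}.
\]
By Theorem~\ref{t:herg}~ii), this tends to $0$ for all $\lambda\in B_k$ outside a $\sigma$-null set which does not depend on $y$. This proves \eqref{e:norm}.
\end{proof}

\begin{rem}\label{r:pp}
A nonzero square integrable solution on a branch is subordinate. So an eigenspace of $A$ equals $\cS_\lambda(J)$, where $J$ is the set of branches which carry such a solution. By Theorem~\ref{t:sc}, the singular continuous multiplicity is computed from the same linear system. Only the rule which selects the branches is different.
\end{rem}

When the growth rates of the subordinate solutions can be ordered, the fibre can be found from the separate branches, without using $\theta$.

\begin{cor}\label{c:order}
For $\ssc$-a.e.\ $\lambda$ the following holds. For each branch with a subordinate solution $\psi_k$, put $g_k(\eps)=\int_{(0,L_k(\lambda,\eps))}|\psi_k|^2$. Suppose that these branches fall into classes $J_1,\dots,J_\ell$ such that $g_j\asymp g_k$ within a class, and $g_j=o(g_k)$ if the class of $j$ precedes that of $k$. Then $\cF_\lambda$ is the first nonzero space in the chain
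\[
 \cS_\lambda(J_1)\subset\cS_\lambda(J_1\cup J_2)\subset\dots\subset\cS_\lambda(J_1\cup\dots\cup J_\ell).
\]
\end{cor}

\begin{proof}
By Theorem~\ref{t:sc}, the last space contains $\cF_\lambda\ne\{0\}$. A nonzero $u$ in it cannot vanish on all branches, since $\lambda$ is not an eigenvalue. Therefore $\|u\|_{\lambda,\eps}^2\asymp\max\{g_k:u_k\ne0\}$. So the nonzero elements of the first nonzero space all have comparable growth, and every other nonzero element of the last space grows strictly faster. The assertion follows from Theorem~\ref{t:min}.
\end{proof}

\section{A Plancherel-type theorem}\label{s:pla}

\noindent We now assemble the three parts of the spectrum. For $\ssc$-a.e.\ $\lambda$, choose an orthonormal basis $G^1_\lambda,\dots,G_\lambda^{\nu(\lambda)}$ of $\cS_\lambda(J(\lambda))$ for the norm \eqref{e:norm}, with Cauchy data measurable in $\lambda$. Such a basis is obtained, for example, by the Gram--Schmidt procedure from the functions $\Phi_\lambda W(\lambda)e_j$. We have $\nu(\lambda)\le n$, because $\lambda$ is not an eigenvalue and so an element of $\cF_\lambda$ is determined by its restrictions to the branches.

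Put $Z_l=\{\lambda:\nu(\lambda)\ge l\}$. Let $(\varphi_j)_{j\in\mathcal I}$ be a maximal orthonormal system of eigenfunctions of $A$, with eigenvalues $\lambda_j$.

\begin{defi}
With $q_k$ and $F^k_\lambda$ from Proposition~\ref{p:ac}, let
\[
 \mathcal H=\prod_{k=1}^nL^2(\R,q_k\,d\lambda)\times\prod_{l=1}^nL^2(Z_l,\ssc)\times\ell^2(\mathcal I).
\]
For $f\in H_c$, the transform $Vf$ has the components
\[
 (Vf)^{\mathrm{ac}}_k(\lambda)=\int_Nf\,\overline{F_\lambda^k},\qquad
 (Vf)^{\mathrm{sc}}_l(\lambda)=\int_Nf\,\overline{G_\lambda^l},\qquad
 (Vf)^{\mathrm{pp}}_j=\int_Nf\,\overline{\varphi_j}.
\]
\end{defi}

\begin{theo}\label{t:main}
Let the network, the coefficients and the transmission conditions be as in Section~\ref{s:data}.
\begin{enumerate}
\item $V$ extends to a unitary operator from $H$ onto $\mathcal H$.
\item $VAV^{-1}$ is multiplication by $\lambda$, that is, by $\lambda_j$ on the last factor. In particular, $f\in\dom A^s$ if and only if $\lambda^sVf\in\mathcal H$, for $s=1,2,\dots$
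\item If $g\in\mathcal H$ vanishes outside a bounded set of energies, then
\[
 V^{-1}g=\sum_{k=1}^n\int_\R g^{\mathrm{ac}}_k(\lambda)F^k_\lambda\,q_k(\lambda)\,d\lambda
 +\sum_{l=1}^n\int_{Z_l}g^{\mathrm{sc}}_l(\lambda)G^l_\lambda\,d\ssc(\lambda)
 +\sum_{j\in\mathcal I}g_j^{\mathrm{pp}}\varphi_j ,
\]
with absolute convergence at every point of $N$.
\item The multiplicity of $A$ is $\#\{k:q_k(\lambda)>0\}$ a.e.\ on the absolutely continuous spectrum, and $\dim\cS_\lambda(J(\lambda))$ a.e.\ on the singular continuous spectrum.
\end{enumerate}
\end{theo}

\begin{proof}
By Proposition~\ref{p:U} we may work in $L^2(\Omega)$. This space is the orthogonal sum of the spaces belonging to the absolutely continuous, singular continuous and pure point parts of $\Omega$.

Each of these parts has the form $\sum_lw_lw_l^*\,d\mu$, where $\mu$ is a scalar measure and the $w_l(\lambda)$ are measurable and linearly independent:
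\begin{itemize}
\item For the first part, $\mu$ is Lebesgue measure and $w_k=q_k^{1/2}v_k$ for those $k$ with $q_k>0$, by Proposition~\ref{p:ac}.
\item For the second part, $\mu=\ssc$ and $\Phi_\lambda w_l=G^l_\lambda$. By Theorem~\ref{t:sc}, the $w_l$ form an orthonormal basis of $\ran W$ for the scalar product $\langle W^{-1}\cdot,\cdot\rangle$. This means $W=\sum_lw_lw_l^*$.
\item For the third part, $\mu$ is counting measure and the $\Phi_\lambda w_l$ are the $\varphi_j$ with $\lambda_j=\lambda$, by \eqref{e:E}.
\end{itemize}
In each case $G\mapsto(\langle G,w_l\rangle)_l$ is an isometry into the corresponding product of scalar $L^2(\mu)$ spaces, and it commutes with multiplication by functions of $\lambda$. It is onto: if $(w_l^\#)$ is the dual basis in the span of the $w_l$, then $(g_l)$ is the image of $\sum_lg_lw_l^\#$. Since $\langle\hat f(\lambda),w_l\rangle=\int_Nf\,\overline{\Phi_\lambda w_l}$, the composition with $U$ is $V$, once the factors $q_k^{1/2}$ are absorbed into the measures. This proves i), ii) and iv).

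For iii), note that the three measures $\sum_l|w_l|^2\,d\mu$ add up to $\sigma$, which is locally finite. Also $\Phi_\lambda(x)$ is locally bounded in $(\lambda,x)$. By the Cauchy--Schwarz inequality, the right-hand side in iii) converges absolutely and is locally bounded on $N$. By Fubini's theorem, its integral against $\bar f$, for $f\in H_c$, equals $(g,Vf)_{\mathcal H}=(V^{-1}g,f)_H$.
\end{proof}

For example, if $A\ge0$, the solution of $\partial_t^2u+Au=0$ with initial data $(u_0,0)$ is $V^{-1}\cos(t\sqrt\lambda)Vu_0$. At frequency $\sqrt\lambda$, its singular continuous part vanishes identically on every branch outside $J(\lambda)$.

\section{Appendix}

\noindent We compare the results above with the three closest earlier ones.

\medskip
\paragraph{\bf The Kirchhoff star with constant coefficients} Let $p=0$ and $r=1$, and let $c=c_k$ and $a=a_k$ on $N_k$, with $a_1\le\dots\le a_n$. Let $\xi_k=\sqrt{(\lambda-a_k)/c_k}$, with $\Im\xi_k\le0$ and $\Re\xi_k\ge0$, as in \cite{AHR}. Then $\overline{m_k(\lambda+i0)}=-ic_k\xi_k$. The sum of these numbers is the Wronskian $w(\lambda)$ of \cite{AHR}, and it does not vanish for $\lambda\ne a_1$.

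By Remark~\ref{r:theta}, $\theta$ has finite boundary values at all $\lambda\neq a_1$. The point $a_1$ is not an eigenvalue, since an eigenfunction would have zero derivative. So $\sigma$ has no singular part. By \eqref{e:Fk}, $F^k_\lambda=-F_\lambda^{-,k}/w(\lambda)$, where $F^{-,k}_\lambda$ are the eigenfunctions used in \cite{AHR}. Theorem~\ref{t:main} thus gives the expansion in the $F_\lambda^{-,k}$ with the weights
\[
 \mathbf 1_{(a_k,\infty)}(\lambda)\,\frac{c_k\xi_k(\lambda)}{\pi|w(\lambda)|^2}.
\]
This is the main result of \cite{AHR}. In the preprint, the factor $1/\pi$ appears in the proof of Proposition~4.5 but is missing from the statements.

\medskip
\paragraph{\bf Stars and the decoupled spectral measures} Simonov and Woracek describe the multiplicity through the measures $\rho_k$ of the functions $m_k$. These measures alone give the following information for an arbitrary coupling. Let $p=0$ and $\mu=\sigma+\rho_1+\dots+\rho_n$. Put $I(\lambda)=\{k:(d\rho_k/d\mu)(\lambda)>0\}$, and set $\cF_\lambda=\{0\}$ where $d\sigma/d\mu=0$. Let $R$ be the rank of $P$, and $R(I)$ the rank of the columns of $P$ with indices in $I$.

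\begin{cor}\label{c:SW}
For a.e.\ $\lambda$ with respect to the singular part of $\mu$, and with $I=I(\lambda)$,
\[
 \nu(\lambda)=|I|-R(I)+\dim\{(u_k(0))_k:u\in\cF_\lambda\}.
\]
The last dimension is at most $R-R(I)$. In particular, $\nu(\lambda)=|I|-R$ whenever $R(I)=R$.
\end{cor}

\begin{proof}
Let $\phi=\theta+m_1+\dots+m_n$. By Theorem~\ref{t:herg} we may assume that
\[
 \Im\phi\to\infty,\qquad\frac{\Im m_k}{\Im\phi}\to\frac{d\rho_k}{d\mu},\qquad\frac{\eta}{\Im\phi}\to\frac{d\sigma}{d\mu}.
\]
Then $\Phi_\lambda v\in\cF_\lambda$ if and only if $\liminf\,(\Im\phi)\,h[v]<\infty$. Where $d\sigma/d\mu>0$ this is Lemma~\ref{l:key}, and elsewhere it follows from $h[v]\ge|v|^2/\eta$.

If $\alpha=0$, then $(T)$ says $P\beta=0$, and $h[v]=\sum_k|\beta_k|^2/\Im m_k$. So the criterion holds exactly when $\beta$ is supported in $I$. These vectors form a space of dimension $|I|-R(I)$, which gives the formula.

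For $k\in I$ we have $h[v]\ge(\Im m_k)|\alpha_k|^2$ and $\Im m_k\to\infty$. So every element of $\cF_\lambda$ has $\alpha_k=0$. The vectors $\alpha\in\ran P$ which vanish on $I$ form a space of dimension $R-R(I)$.
\end{proof}

For Kirchhoff conditions, $R(I)=R=1$ whenever $I\ne\emptyset$. So $\nu=|I|-1$ in that case, and $\nu\le1$ otherwise. This is the theorem of \cite{SW1}. Unlike \cite{SW2}, Corollary~\ref{c:SW} makes no genericity assumption. On the singular continuous spectrum, the remaining dimension in the corollary is determined by Theorem~\ref{t:sc}, which uses the functions $m_k$ themselves and not only the set $I(\lambda)$.

\medskip
\paragraph{\bf Jacobi operators on star-like graphs} Let $\mathcal J$ be a bounded Jacobi operator as in \cite{Lev}. The graph has a finite part with vertices $1,\dots,d$. At each vertex $k\le n$ a half-line is attached by an edge of weight $b_k\ne0$. Let $\mathsf T$ be the compression of $\mathcal J$ to the finite part, and let $\mathsf g_k(z)$ be the Green function of the $k$-th detached half-line at its first vertex.

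By the Schur complement formula, the compression of $(\mathcal J-z)^{-1}$ to the finite part is
\[
 G=(\mathsf T-M_0)^{-1},\qquad M_0=\diag(m_1,\dots,m_n)\oplus zI,\qquad m_k=z+b_k^2\mathsf g_k .
\]
The finite part is cyclic \cite{Lev}, so the multiplicity is the rank of the density of the measure of $G$. Put $P=(I+\mathsf T^2)^{-1/2}$ and $Q=\mathsf TP$. Then the function $M$ of Lemma~\ref{l:M} equals $P^{-1}GP^{-1}-\mathsf T$, so this rank is that of $W$.

Here $\beta=\mathsf T\alpha$. With $K(z)=zI$, the condition $\beta^0=K(\lambda)\alpha^0$ is the eigenvalue equation at the vertices $k>n$. It says that $\alpha$ extends, uniquely, to a solution of $\mathcal Ju=\lambda u$. The pair $(\alpha_k,\beta_k)$ determines this solution on the $k$-th half-line, root included. The solution is subordinate there exactly when $m_k(\lambda+i0)=\beta_k/\alpha_k\in\R\cup\{\infty\}$, by \cite{KP}.

The proof of Theorem~\ref{t:sc}~i) uses only Theorem~\ref{t:herg}, the matrix identities \eqref{e:ImM}, estimate \eqref{e:K}, Lemmas~\ref{l:key} and~\ref{l:split}, and this criterion for subordinacy. All of them hold here. We obtain the following result, with $\cS_\lambda$ and $J(\lambda)$ as in Definition~\ref{d:J}.

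\begin{theo}
For a.e.\ $\lambda$ with respect to the singular continuous part of its spectral measure, the multiplicity of $\mathcal J$ equals $\dim\cS_\lambda(J(\lambda))$.
\end{theo}

The upper bound in \cite{Lev} is $\dim\cS_\lambda(\{1,\dots,n\})$. So on the singular continuous spectrum that bound is attained exactly when every subordinate solution vanishes on the half-lines outside $J(\lambda)$.

\end{document}
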